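# The optimal constant in Barja's slope inequality for fibred threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barja proved that a threefold fibred over a curve has slope at least $9-O(1/p_g(F))$, provided the general fibre $F$ has no pencil of curves of gonality at most 4. Under the same hypothesis we replace the constant 9 by 12, and we show that 12 is optimal. The main step is an asymptotic form of Reid's conjecture on quadrics through a canonical surface.

## 1. Introduction

We work over $\mathbb C$. Let $f:T\to B$ be a fibration of a projective threefold with canonical singularities onto a smooth curve. Assume that $K_T$ is $f$-nef and that the general fibre $F$ is of general type. Put
$$p=p_g(F),\qquad \Delta_f=\deg f_*\omega_{T/B},\qquad \chi_f=\chi(\mathcal O_F)\chi(\mathcal O_B)-\chi(\mathcal O_T).$$
Then $K_{T/B}$ and $f_*\omega_{T/B}$ are nef, and $\Delta_f\ge\chi_f$ (see [O] and [B1, §§0–1]).

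A *low-gonality pencil* on a surface is a pencil, rational or irrational, whose general member is irreducible and has normalization of gonality at most 4.

### Previous results

Ohno [O] proved $K_{T/B}^3\ge(4-O(1/p))\Delta_f$. Hu and Zhang [HZ1] improved the coefficient to $4K_F^2/(K_F^2+4)$. Codogni, Tasin and Viviani [CTV] obtain $6(p-4)/p$ when $|K_F|$ is birational.

Barja's main theorem [B1, Theorems 0.3 and 2.4] says that if $F$ has no low-gonality pencil and $|K_F|$ is not composed with a pencil, then
$$K_{T/B}^3\ \ge\ 9\Big(1-\frac{17}{3p+10}\Big)\Delta_f .$$
To my knowledge this is still the best bound under these hypotheses. Some hypothesis on pencils is needed, since there are examples with $p\to\infty$ and slope tending to $26/5$ [HZ1]. The inequality $K_{T/B}^3\ge12\chi_f$ is known for fibrations of maximal Albanese dimension [HZ2, B2], by methods that do not apply to regular fibres.

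### New results

Put
$$\varepsilon(n)=\max\{74,\ 8+3\sqrt{2n}\}.$$

**Theorem A.** *If $F$ has no low-gonality pencil and $p\ge64$, then*
$$K_{T/B}^3\ \ge\ \Big(12-\frac{18\,\varepsilon(p)}{2p+\varepsilon(p)}\Big)\Delta_f ,$$
*and the same holds with $\chi_f$ in place of $\Delta_f$. The constant 12 is optimal: there are such fibrations with $p\to\infty$, $\Delta_f=\chi_f>0$ and $K^3_{T/B}/\Delta_f\to12$.*

The coefficient is $12-O(p^{-1/2})$, and it exceeds 9 for all $p\ge186$. For small $p$ Barja's bound remains better. I do not claim that the error term is optimal.

Theorem A rests on new results about surfaces. Call $(F,P)$ a *subcanonical pair* if $F$ is a smooth projective surface, $|P|$ is base-point-free, $P^2>0$, and $|K_F-P|\neq\emptyset$. We then write $R=h^0(P)$ and $d=P^2$.

**Theorem B.** *If $(F,P)$ is a subcanonical pair and $F$ has no low-gonality pencil, then $d\ge4R-\varepsilon(R)$.*

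This replaces Castelnuovo's inequality $d\ge3R-7$, which is the source of Barja's constant 9.

**Theorem C.** *Let $(F,P)$ be a subcanonical pair such that $|P|$ maps $F$ birationally onto $\Sigma\subset\mathbb P^{R-1}$. Suppose*
$$d\le4R-9-2\big\lceil\sqrt{2R-4}\,\big\rceil .$$
*Then the intersection of the quadrics through $\Sigma$ has a three-dimensional component $X\supset\Sigma$, and $\deg X\le d-2R+4$.*

Reid conjectured that such a threefold exists for canonical surfaces with $K^2<4p_g-12$ (see [R1]). Theorem C proves this with 12 replaced by $O(\sqrt{p_g})$. That suffices for his conjecture on pencils [R1, (0.0)]:

**Corollary D.** *For each $\eta>0$ there are $g_0$ and $\chi_0$ such that every minimal surface of general type with $\chi\ge\chi_0$ and $K^2\le(4-\eta)\chi$ has a pencil of curves of genus at most $g_0$.*

## 2. Points imposing few conditions on quadrics

Let $K$ be a field of characteristic 0. Let $L/K$ be a *symmetric* extension of degree $d$, meaning that its Galois closure has group $S_d$. Put $\Gamma=\operatorname{Hom}_K(L,\bar K)$.

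For $K$-subspaces $V,V'\subset L$, write $VV'$ for the span of the products. We extend scalars without changing notation. Thus $V$ is a space of functions on $\Gamma$, and $V(-D)$ denotes the subspace vanishing on $D\subset\Gamma$.

By symmetry, the dimensions of $V(-D)$ and $V(-D)V$ depend only on $|D|$. In particular, any $\dim V$ points impose independent conditions on $V$. Castelnuovo's usual argument [EH] then gives
$$\dim VV'\ \ge\ \min\{d,\ \dim V+\dim V'-1\}\qquad(V,V'\ne0).\tag{1}$$

Let $r=\dim V\ge2$ and $I=\ker(\operatorname{Sym}^2V\to L)$. Let $\mathcal H\subset\mathbb P^{r-1}$ be the scheme defined by the quadrics in $I$. It contains $\Gamma$.

**Theorem 2.1.** *Let $k=\lceil\sqrt{2r}\,\rceil$. If $V^3\ne L$ and $\dim V^2\le3r-2k-1$, then no point of $\Gamma$ is isolated in $\mathcal H$.*

This is a statement of the kind conjectured by Eisenbud and Harris [EH]. Their conjecture is known for $\dim V^2\le2r+2$ and $r$ not too small; see [Pk].

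The proof shows that jets of $\mathcal H$ along $\Gamma$ can be prolonged indefinitely. Step 2 below is a version of Castelnuovo's use of rank-four quadrics. The extremal choice in Step 4 is modelled on Petridis's proof of Plünnecke's inequality [Pd].

**Lemma 2.2.** *Let $d\ge2r-1$ and $\dim V^2=2r-1+g$. If $1\le n\le r$ and $n(n+1)/2>g$, then $V(-D)V=V^2(-D)$ whenever $|D|=r-n$.*

*Proof.* Let $w_j=\dim V(-D)V$ for $|D|=r-j$, and let $\rho_j=w_j-w_{j-1}$. Since $w_1=r$,
$$\sum_{j=2}^r(\rho_j-1)=g.$$

Take $|D|=r-j$ with $j\geq2$, and $p\notin D$. A functional on $V(-D)V$ that kills $V(-D-p)V$ has the form $uv\mapsto u(p)\phi(v)$ with $\phi\in V^*$. These $\phi$ form a space $\Phi(D,p)$ of dimension $\rho_j$. It contains evaluation at $p$, and $\Phi(D,p)\subset\Phi(D+q,p)$. Hence $\rho_2\ge\rho_3\ge\dots\ge1$. Also, every $\phi\in\Phi(D,p)$ kills $V(-D-p)$.

Suppose $\rho_j=\rho_{j-1}$. Then $\Phi(D,p)=\Phi(D+q,p)$ for all $q\notin D+p$. Exchanging points one at a time, we see that $\Phi(D,p)$ is independent of $D$. It therefore kills the sum of all the $V(-D-p)$, which is $V(-p)$. So $\rho_j=1$.

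Thus the $\rho_j$ decrease strictly until they reach 1. If $\rho_{n+1}\ge2$, then $g\ge1+\dots+n$, a contradiction. Hence $w_n=\dim V^2-(r-n)=\dim V^2(-D)$. ∎

### Proof of Theorem 2.1

Put $W=V^2$. By (1), $d\ge3r-1$ and $\dim W\geq 2r-1$, so $r\ge2k$. Choose $\theta\in L^\times$ with $\operatorname{Tr}(\theta V^3)=0$.

For $q\in\Gamma$ put $V_q=V(-q)$. Lemma 2.2 applies to $V$ with $n=k$. It also applies to $V_q$ on $\Gamma-q$, over the field of definition of $q$, with $n=k-1$: there $g\le r-2k+1<k(k-1)/2$. So for $q\in D$ and $|D|=r-k$,
$$V(-D)V=W(-D),\qquad V(-D)V_q=V_q^2(-D).\tag{2}$$
The second equality also holds for $|D|=r-k+1$.

An *$n$-jet* is a $K$-linear map $j:V\to L[z]/(z^n)$ that lifts the inclusion and kills $I$. For $n\ge2$ we also require that its $z$-coefficient is not an $L$-multiple of the inclusion. An $n$-jet embeds $\operatorname{Spec}\bar K[z]/(z^n)$ in $\mathcal H$ at each point of $\Gamma$.

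Suppose that one point of $\Gamma$, and hence every point, is isolated. Then there is an $\ell$-jet $j$ with $\ell\ge1$ maximal. We shall construct an $(\ell+1)$-jet.

**Step 1: set-up.** Fix any $D\subset\Gamma$ with $|D|=r-k$, and extend scalars to the field of definition $K'$ of $D$. Then $L\otimes K'=L_1\times L_2$, where $L_1$ and $L_2$ are symmetric extensions of $K'$ corresponding to $D$ and $\Gamma-D$. Put
$$\mathcal A=L_1[z]/(z^\ell)\times L_2 .$$
A bar denotes the projection $\mathcal A\to L_1$. Expressions such as $z^nL_1$ refer to the first factor. The jet maps $V$ and $W$ to $\mathcal A$, compatibly with products. We have $\bar V=L_1$, and $U=V(-D)$ has dimension $k$.

The map $V\to L_2$ is injective. So is $W\to L_2$: if $w$ is in the kernel, then $\operatorname{Tr}_{L_1}(\theta\bar w\bar V)=0$, so $\bar w=0$ as well. We regard $V$ and $W$ as subspaces of $\mathcal A$. **An identity between elements of $W$ can thus be checked in the field $L_2$.**

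Choose general $a,b\in U$. We claim that
$$\operatorname{Ann}_{\mathcal A}(a)=z^{\ell-1}L_1.\tag{3}$$
This is clear for $\ell=1$. For $\ell\ge2$, the $z$-coefficient of $j$ at $q$ is nonzero on $V_q$. The space $V_q$ is spanned by the $V(-D')$ with $q\in D'$ and $|D'|=r-k$. By symmetry the coefficient is nonzero on each of them. So $a$ has order exactly one in $z$, which gives (3).

Put
$$M=aV+bV,\qquad N=\{x\in V: bx\in aV\}.$$
For $x\in N$ define $x'\in V$ by $ax'=bx$, and let $E=N+\{x':x\in N\}$. Note that $a\in N$ and $a'=b$. Since $M\subset W(-D)$,
$$\dim N=2r-\dim M\ge k+1 .$$
So there is $x_0\in N$ with $\bar x_0\ne0$. It is a unit of $\mathcal A$.

The map $(v,w)\mapsto av+bw$ has maximal rank as $(a,b)$ varies in $U\times U$. Hence its derivative in any direction sends its kernel into its image. The kernel consists of the pairs $(-x',x)$, so
$$UE\subset M.\tag{4}$$

**Step 2: division by $a$.** *There is a linear map $U\to\mathcal A$, $u\mapsto\tilde u$, such that*
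$$\tilde a=1,\qquad a\tilde u=u,\qquad \tilde bx=x'\ \ (x\in N),\qquad \tilde uN\subset V+\tilde bV.\tag{5}$$

Set $\tilde a=1$ and $\tilde b=x_0'/x_0$. For $x\in N$ the identity $x'x_0=xx_0'$ holds in $L_2$, hence in $W$. So $\tilde bx=x'$, and in particular $a\tilde b=b$.

Complete $a,b$ to a basis of $U$. For each further basis vector $u$, use (4) to write $ux_0=av_0+bw_0$ with $v_0,w_0\in V$, and set
$$\tilde u=(v_0+\tilde bw_0)/x_0 .$$
Then $a\tilde u=u$. For $x\in N$, write likewise $ux=av+bw$. The identity
$$v_0x+w_0x'=vx_0+wx_0'$$
holds in $W$, because both sides equal $uxx_0/a$ in $L_2$. It says that $\tilde ux=v+\tilde bw$. This proves (5).

**Step 3: a functional.** Say that a linear functional $\int:\mathcal A\to K'$ has *order $n$* if it kills $z^iL_1$ for all $i\ge n$ but does not kill $z^{n-1}L_1$.

*For each $1\le n\le\ell$ there is a functional of order $n$ with $\int EW=0$.*

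For $n=1$, set $z=0$ and take $\beta\mapsto\operatorname{Tr}(\theta\beta)$.

Suppose $\int$ has order $n<\ell$ and kills $EW$. By (3), there is a functional $\int'$ with
$$\textstyle\int' a\beta=\int x_0\beta\qquad\text{for all }\beta\in\mathcal A .$$
It has order $n+1$. It kills $aW$ and $bW=a\tilde bW$, and hence $MV$.

For $y\in E$, the functional $w\mapsto\int'yw$ on $W$ kills $UV$, by (4). By (2) it equals $w\mapsto\operatorname{Tr}(c_y\bar w)$ for some $c_y\in L_1$. Computing $\int'yx_0v$ in two ways, for all $v\in V$, gives $c_y\bar x_0=c_{x_0}\bar y$. So $c_y=c\bar y$ with $c$ independent of $y$. The functional $\beta\mapsto\int'\beta-\operatorname{Tr}(c\bar\beta)$ has order $n+1$ and kills $EW$.

From now on $\int$ has order $\ell$ and kills $EW$. Thus $\int\xi z^{\ell-1}=\operatorname{Tr}(\omega\xi)$ for all $\xi\in L_1$, with a fixed $\omega\in L_1^\times$.

**Step 4: relations survive division by $a$.** We prove that, for $u_s\in U$ and $v_s\in V$,
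$$\sum u_sv_s=0\quad\Longrightarrow\quad\sum\tilde u_sv_s=0.\tag{6}$$

Let $Y_0=N+K'b$. Then $UY_0\subset M\subset Y_0V$. For $x\in N$ and $u\in U$ define $Q_{x,u}\in W^*$ by $Q_{x,u}(w)=\int x\tilde uw$. We have
$$Q_{x,a}=Q_{x,b}=0,\qquad Q_{x,u}(Y_0V)=0,\qquad Q_{x,u_1}(u_2v)=Q_{x,u_2}(u_1v).\tag{7}$$
The first assertion holds because $x,x'\in E$. The second holds because, by (5), $x\tilde uN\subset EV$ and $x\tilde ub=x'u$. The third follows from $\tilde u_1u_2=a\tilde u_1\tilde u_2$.

Choose a subspace $Y$ with $Y_0\subset Y\subset V$ that maximizes $\dim\bar Y-\dim YV$. Comparing $Y$ with $V$, and with its own subspaces, gives
$$\dim\bar Y\ \ge\ |D|-\dim W+\dim YV,\tag{8}$$
$$\dim(YV/Y'V)\ \le\ \dim(Y/Y')\qquad(Y_0\subset Y'\subset Y).\tag{9}$$

Choose a flag $\langle a,b\rangle=U_2\subset\dots\subset U_k=U$ with $\dim U_i=i$, and put
$$M_i=M+U_iY,\qquad N_i=\{x\in N:\ Q_{x,u}(YV)=0\ \text{ for all }u\in U_i\}.$$
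We prove the following two statements by induction on $i$:

- $(\alpha_i)$ The implication (6) holds when all $u_s\in U_i$.
- $(\beta_i)$ $\dim N_i\ge2r-\dim M_i$.

For $i=2$ they follow from $\tilde bx=x'$, $N_2=N$ and $M_2=M$. Assume them for $i$, and write $U_{i+1}=U_i+K'u$. Then $N_{i+1}$ is the kernel of
$$N_i\longrightarrow(YV)^*,\qquad x\longmapsto Q_{x,u}|_{YV}.\tag{10}$$

*Proof of $(\alpha_{i+1})$.* For $x\in N_i$, (7) shows that $Q_{x,u}$ kills $M_i+x_0V\subset YV$. This subspace has dimension at least $\dim M_i+|D|$, because $\bar M_i=0$ and $\bar x_0\bar V=L_1$. By $(\beta_i)$,
$$\dim N_{i+1}\ \ge\ 2r+|D|-\dim YV .$$
The kernel of $V\to L_1$ has dimension $k$, so
$$\dim\bar N_{i+1}\ \ge\ 3r-2k-\dim YV\ \ge\ 1 .$$
Adding (8),
$$\dim\bar N_{i+1}+\dim\bar Y\ \ge\ |D|+3r-2k-\dim W\ \ge\ |D|+1 .$$
Applying (1) to $L_1/K'$ gives $\bar N_{i+1}\bar Y=L_1$.

Now suppose $\sum u_sv_s=0$ with $u_s\in U_{i+1}$. By (3), $\sum\tilde u_sv_s=\xi z^{\ell-1}$ for some $\xi\in L_1$. For all $x\in N_{i+1}$ and $y\in Y$,
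$$\operatorname{Tr}(\omega\,\xi\,\bar x\bar y)=\sum_s Q_{x,u_s}(yv_s)=0 .$$
Hence $\xi=0$.

*Proof of $(\beta_{i+1})$.* Let $Y'=\{y\in Y: uy\in M_i\}$. It contains $Y_0$, and $\dim Y/Y'=\dim M_{i+1}-\dim M_i$.

For $y\in Y'$ write $uy=av+bw+\sum u_sy_s$ with $v,w\in V$, $u_s\in U_i$ and $y_s\in Y$. By $(\alpha_{i+1})$,
$$\tilde uy=v+\tilde bw+\sum\tilde u_sy_s .$$
It follows that $Q_{x,u}(yV)=0$ for every $x\in N_i$. So the image of (10) lies in $(YV/Y'V)^*$. By (9), the rank of (10) is at most $\dim M_{i+1}-\dim M_i$. This gives $(\beta_{i+1})$ and completes the proof of (6).

**Step 5: prolonging the jet.** We work over $\bar K$ at a point $q\in\Gamma$. Both prolongation problems below are linear and defined over $L$, so it suffices to solve them over $\bar K$.

*Case $\ell=1$.* Take $D\ni q$. By (6), $uv\mapsto\tilde u(q)v(q)$ is a well-defined functional on $UV$. It is nonzero, because $\tilde a=1$, and it kills $UV_q$. By (2), $UV\not\subset V_q^2$. Hence the cotangent space $V_qV/V_q^2$ of $\mathcal H$ at $q$ is nonzero, and there is a 2-jet.

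*Case $\ell\ge2$.* Lift the jet at $q$ to a linear map $\hat\jmath:V\to\bar K[z]/(z^{\ell+1})$. For $G\in I$ write $G(\hat\jmath)=o(G)z^\ell$. Replacing $\hat\jmath$ by $\hat\jmath+z^\ell\phi$, with $\phi\in V^*$, changes $o(G)$ by $\phi(d_qG)$. The kernel of $G\mapsto d_qG$ on $I$ is
$$I_q=I\cap\operatorname{Sym}^2V_q .$$
So the jet can be prolonged if $o$ vanishes on $I_q$.

Call $G\in I_q$ *special* if $G=\sum u_sv_s$ with $v_s\in V_q$ and $u_s\in V(-D)$, for some $D\ni q$ of size $r-k$. Apply Steps 1–4 to this $D$. Since $\hat\jmath(a)$ and the $\hat\jmath(v_s)$ are divisible by $z$, (6) gives
$$G(\hat\jmath)=\hat\jmath(a)\sum\tilde u_s\,j(v_s)=0\pmod{z^{\ell+1}} .$$
Thus $o$ kills special quadrics. It remains to show that they span $I_q$.

Choose $S\subset\Gamma-q$ with $|S|=r-1$, and let $(e_p)_{p\in S}$ be the dual basis of $V_q$. No element of $I_q$ involves a monomial $e_p^2$. Fix $J\subset S$ with $|J|=k-1$, and let $U_J=\langle e_p:p\in J\rangle$.

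For distinct $p,p'\in S-J$, the function $e_pe_{p'}$ vanishes on $S$. By (2), applied to the set $q+(S-J)$ of size $r-k+1$, it lies in $U_JV_q$. The resulting relation lies in $U_{J+p}\cdot V_q$, so it is special. Subtracting such relations reduces any element of $I_q$ to one in $U_J\cdot V_q$, which is also special.

In both cases we obtain an $(\ell+1)$-jet, contradicting the choice of $\ell$. ∎

## 3. Threefolds and pencils

### Proof of Theorem C

Let $K$ be the function field of the Grassmannian of codimension-two subspaces of $\mathbb P^{R-1}$. The generic linear section of $\Sigma$ is $\operatorname{Spec}L$, with $L/K$ symmetric of degree $d$, by the uniform position theorem [ACGH, III.1]. The linear forms, after dehomogenizing, give $V\subset L$ of dimension $r=R-2$.

Let $C\in|P|$ be general, and let $\Gamma$ be cut on $C$ by another general member. By the residue theorem, $\Gamma$ fails to impose independent conditions on $K_C+\Gamma=(K_F+2P)|_C$. Multiplying by a nonzero section of $K_F-P$ shows that $\Gamma$ fails to impose independent conditions on cubics.

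Thus $\operatorname{Tr}(\theta V^3)=0$ for some $\theta\neq0$. In particular $V^2$ is orthogonal to $\theta V$, so
$$\dim V^2\le d-r\le3r-2\lceil\sqrt{2r}\,\rceil-1 .$$
By Theorem 2.1, $\Sigma$ is not a component of the intersection of the quadrics containing it. Let $X\supsetneq\Sigma$ be a component, of degree $e$.

Write $h_X$ for the Hilbert function. Since $2P|_C$ is special, Clifford's theorem gives
$$h_X(2)=h_\Sigma(2)\le h^0(2P)\le R+d+1\le5R-12 .$$
If $\dim X\ge4$, successive general hyperplane sections give $h_X(2)\ge R+(R-1)+\dots+(R-4)=5R-10$. So $\dim X=3$. The same method, together with (1), gives
$$h_X(2)\ge R+(R-1)+(R-2)+\min\{e,\,2R-7\}.$$
Hence $e\le d-2R+4$. ∎

### From the threefold to a pencil

We use the minimal model program for polarized varieties, in the manner of [R2] and [Me].

**Lemma 3.1.** *Let $A$ be a nef and big divisor on a smooth projective surface $Z$, with $-K_ZA>3\sqrt{A^2}$. Then $Z$ is fibred by rational curves of $A$-degree at most $2A^2/(-K_ZA)$.*

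*Proof.* Take a rational $\tau$ slightly smaller than $-K_ZA/A^2$, so that $\tau^2A^2>9$. Then $K_Z+\tau A$ is not pseudoeffective. Its minimal model program contracts $(-1)$-curves, keeps $A$ nef, and does not decrease $A^2$.

It cannot end with $\mathbb P^2$, where $\tau^2A^2<9$ would follow. So it ends with a $\mathbb P^1$-bundle whose fibres have $A$-degree less than $2/\tau$. This degree is an integer, so the bound follows for $\tau$ close enough to $-K_ZA/A^2$. ∎

**Proposition 3.2.** *Let $(F,P)$ be a subcanonical pair with $|P|$ birational and $d<4R-\varepsilon(R)$. Put $s=4R-d-8$. After blowing up, $F$ has a fibration over a curve whose general fibre $C$ maps birationally into a surface $\Phi$. The restriction of $|P|$ to $C$ is induced by a subsystem of $|H_\Phi|$, where $(\Phi,H_\Phi)$ is either*

1. *a rational scroll of degree at most $4R/s$, or*
2. *$(\mathbb P^2,\mathcal O(2))$.*

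*In particular, $H^0(P)\to H^0(P|_C)$ has rank at most $4R/s+2$.*

*Proof.* Castelnuovo's inequality $d\ge3R-7$, which also follows from $V^3\ne L$ and (1), gives $s<R$ and $R\ge68$. Moreover $s>3\sqrt{2R}$. So Theorem C applies, and gives a threefold $X\supset\Sigma$ of degree $e$ with
$$65\le R-3\le e\le2R-4-s .$$

A general curve section $C'\subset\mathbb P^{R-3}$ of $X$ has arithmetic genus at most $e-R+3$, by Castelnuovo's bound. Its geometric genus $\pi$ therefore satisfies
$$2\pi-2-e\le-s.\tag{11}$$
The curve $C'$ contains $d>p_a(C')$ points of $\Sigma$, so it cannot be singular at all of them. Hence $X$ is smooth at the general point of $\Sigma$. The strict transform of $\Sigma$ on any resolution of $X$ is thus birational to $F$.

Let $\tilde X$ be a resolution and $H$ the pulled-back hyperplane class. By (11), $(K_{\tilde X}+H)H^2<0$, so $K_{\tilde X}+H$ is not pseudoeffective. Run the minimal model program [KM] for the terminal pair $(\tilde X,\frac13(H_1+H_2+H_3))$, with $H_i\in|H|$ general.

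No $H_i$ is contracted, so we reach a terminal $\mathbb Q$-factorial Mori fibre space $X'\to Z$. The transform $H'$ of $H$ is big. Hence $H'\equiv_Z-\alpha K_{X'}$ with $0<\alpha<1$.

*Case $\dim Z=0$.* A terminal $\mathbb Q$-factorial Fano threefold of Picard number one has $(-K)^3\le64$ [Pr]. Then $e\le H'^3<64$, a contradiction.

*Case $\dim Z=1$.* The general fibre $\Phi$ is a smooth del Pezzo surface. It has no $(-1)$-curve, since such a curve would have $H'$-degree $\alpha\notin\mathbb Z$. So $(\Phi,H')$ is $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$ or $(\mathbb P^2,\mathcal O(2))$. We regard the first two as scrolls of degrees 1 and 2.

*Case $\dim Z=2$.* The general fibre has $H'$-degree 1, so it maps to a line of $X$. Replace $Z$ by a smooth model on which the induced map to the Grassmannian is a morphism. We obtain a globally generated rank-two bundle $\mathcal G$ on $Z$ and a birational morphism $\mathbb P(\mathcal G)\to X$.

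Put $A=\det\mathcal G$ and $c=c_2(\mathcal G)\ge0$. Then $A^2=e+c$ and $(K_Z+A)A=2\pi-2$. By (11),
$$-K_ZA\ge s+c>3\sqrt{e+c}.$$
By Lemma 3.1, $Z$ is fibred by rational curves of $A$-degree at most $2(e+c)/(s+c)\le4R/s$. Their preimages fibre $\mathbb P(\mathcal G)$ by rational scrolls $\Phi$ of that degree.

In the last two cases a resolution of $X$ is fibred over a curve, with fibres of $H$-degree at most $4R/s<d$. So the strict transform of $\Sigma$ is not contained in a fibre. Restriction and Stein factorization give the required fibration. Its general fibre $C$ is not rational, since $p_g(F)>0$. Therefore $C$ is not contracted on passing to $\Phi$. ∎

### Proof of Corollary D

Let $p=p_g$. For $\chi$ large, $K^2\le(4-\eta/2)p$. We claim that there is a pencil whose general member $C$ imposes at most $\rho_0$ conditions on $|K|$, where $\rho_0$ depends only on $\eta$.

If $|K|$ is composed with a pencil, this is clear. If $|K|$ is birational, apply Proposition 3.2 to its moving part.

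Otherwise the canonical image has degree $e\le(2-\eta/4)p$. By Castelnuovo's bound, its hyperplane sections have genus at most $e-p+2$. On a resolution $Z$, the hyperplane class $A$ then satisfies $-K_ZA\ge\eta p/4-2$. Lemma 3.1 gives a ruling of bounded degree, which we pull back. This proves the claim.

It follows that $K-\lfloor(p-1)/\rho_0\rfloor C$ is numerically equivalent to an effective divisor. Since $K^2<4p$, the number $KC$ is bounded in terms of $\eta$. The Hodge index theorem and adjunction then bound the genus of $C$. ∎

## 4. Proof of Theorem B

### Xiao's construction

We recall the construction from [X], [O] and [B1, Remark 2.3]. Let $h$ be a fibration over a curve with general fibre $G$. Let $D$ be a nef $\mathbb Q$-Cartier Weil divisor on the total space, and let $\mathcal E\subset h_*\mathcal O(D)$ be a nef bundle.

Let the Harder–Narasimhan filtration $(\mathcal E_i)$ of $\mathcal E$ have ranks $r_1<\dots<r_l$ and slopes $\mu_1>\dots>\mu_l\ge\mu_{l+1}:=0$. Then
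$$\deg\mathcal E=\sum r_i(\mu_i-\mu_{i+1}).$$
On a suitable resolution, the $\mathcal E_i$ generate line bundles $M_1\le\dots\le M_l\le M_{l+1}:=D$, and each $N_i=M_i-\mu_iG$ is nef. For $i\le l$, the restriction $M_i|_G$ is base-point-free with at least $r_i$ sections. For any one-cycle $\Theta$ that is a product of nef classes,
$$(N_{i+1}-N_i)\,\Theta\ \ge\ (\mu_i-\mu_{i+1})\,G\,\Theta.\tag{12}$$

Apply this to a subcanonical pair $(F,P)$ with a fibration $h$ of general fibre $C$. Take for the bundle the subsheaf $\mathcal V\subset h_*\mathcal O(P)$ generated by global sections. Its rank $\rho\ge2$ is the rank of $H^0(P)\to H^0(P|_C)$.

Denote its Harder–Narasimhan ranks and slopes by $\rho_j$ and $\nu_j$, for $1\le j\le n$, with $\nu_{n+1}=0$. Put $d_j=M_jC$, so that $d_n=d_{n+1}=PC$. Then $P-\nu_nC$ is nef. Summing (12) with $\Theta=N_j+N_{j+1}$, and using that $\mathcal V$ is globally generated, we get
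$$P^2\ge\sum_{j=1}^n(d_j+d_{j+1})(\nu_j-\nu_{j+1}),\qquad h^0(P)\le\deg\mathcal V+\rho.\tag{13}$$

### The proof

Let $\Sigma$ be the image of $F$ under $|P|$. It has degree at least $R-2$. So if the map has degree at least 4, then $d\ge4R-8$.

If the map has degree 2 or 3, then $\Sigma$ is not birationally ruled, since a ruling would pull back to a low-gonality pencil. A non-ruled nondegenerate surface in $\mathbb P^{R-1}$ has degree at least $2R-4$ [Be, Lemme 1.4]. Again $d\ge4R-8$.

Now let $|P|$ be birational, and suppose $d<4R-\varepsilon(R)$. Take $C$, $\Phi$ and $s$ from Proposition 3.2. The curve $C$ has gonality at least 5, so it has genus $g\ge7$. It is not hyperelliptic, trigonal or a plane quintic, so its Clifford index is at least 2. Also $P|_C\le K_C$.

*We claim that $\rho\le g-2$.* Suppose instead that $\rho\ge g-1$.

- If $\Phi$ is a scroll, a general line of its ruling meets $C$ in at least five points. These impose at most two conditions on $H^0(P)|_C$, which has codimension at most one in $H^0(K_C)$. So any four of them impose at most three conditions on $K_C$. By Riemann–Roch they move in a pencil, a contradiction.
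- If $(\Phi,H_\Phi)=(\mathbb P^2,\mathcal O(2))$, then $\rho=6$ and $g=7$. Since $PC\le12$, the plane model of $C$ has degree at most 6. It must be singular, and projection from a singular point gives gonality at most 4, a contradiction.

Next, a special line bundle on $C$ with at least $m$ sections, where $2\le m\le g-2$, has degree at least $2m$. This follows from the Clifford index if $h^1\ge2$, and from Riemann–Roch if $h^1=1$. Hence $d_j+d_{j+1}\ge4\rho_j$ for all $j$. By (13),
$$d\ \ge\ 4\deg\mathcal V\ \ge\ 4R-4\rho\ \ge\ 4R-8-\frac{16R}{s}\ >\ 4R-8-\frac83\sqrt{2R}.$$
This contradicts $d<4R-\varepsilon(R)$. ∎

## 5. Proof of Theorem A

Apply Xiao's construction to $D=K_{T/B}$ and $\mathcal E=f_*\omega_{T/B}$. Let $\tilde F$ be the general fibre of the resolution, and put $P_i=M_i|_{\tilde F}$. Thus $P_{l+1}$ is the pull-back of $K_F$. Write $\varepsilon=\varepsilon(p)$.

Fix $1\le m\le l+1$. Use (12) with $\Theta=N_m(N_i+N_{i+1})$ for $i<m$, and with $\Theta=N_i^2+N_iN_{i+1}+N_{i+1}^2$ for $i\ge m$. The sum telescopes and gives
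$$K_{T/B}^3\ \ge\ \sum_{i<m}2P_iP_m\,(\mu_i-\mu_{i+1})+\sum_{i=m}^{l}3P_i^2\,(\mu_i-\mu_{i+1}).\tag{$14_m$}$$
Taking $\Theta=K_{T/B}^2$ instead gives
$$K_{T/B}^3\ge\mu_1K_F^2.\tag{15}$$

**Two preliminary bounds.** Let $C$ be the general fibre of any fibration of $\tilde F$ over a curve. Then
$$P_{l+1}C\ge12.\tag{16}$$
Indeed, suppose $P_{l+1}C\le11$. Noether's inequality gives $K_F^2\ge124$. By the Hodge index theorem, the image of $C$ on the minimal model has self-intersection zero. But then $P_{l+1}C=2g(C)-2\ge12$.

We also have
$$K_F^2\ge4p-\varepsilon.\tag{17}$$
This follows from Theorem B if $|K_F|$ is generically finite. Otherwise (16) gives $K_F^2\ge12(p-1)$.

**The main estimate.** We show that
$$K_{T/B}^3\ \ge\ \sum_{i=1}^l(12r_i-3\varepsilon)(\mu_i-\mu_{i+1})\ =\ 12\Delta_f-3\varepsilon\mu_1.\tag{18}$$

Let $m$ be the first index with $P_m^2>0$. For $m\le i\le l$, the pair $(\tilde F,P_i)$ is subcanonical and $r_i\le h^0(P_i)\le p$. Theorem B gives
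$$3P_i^2\ge12r_i-3\varepsilon.\tag{19}$$
If no $i<m$ has $r_i\ge2$, then (18) follows from $(14_m)$.

Otherwise, the nested systems with $i<m$ and $r_i\geq2$ are composed with a single fibration of $\tilde F$. Let $C$ be its general fibre. For every $i<m$ we have $P_i\equiv\alpha_iC$ with $\alpha_i\ge r_i-1$. Moreover $P_mC\ge5$. Put
$$t=\begin{cases}12&\text{if $C$ is a smooth plane sextic,}\\ 7&\text{otherwise,}\end{cases}\qquad w=\frac1{t-5}.$$
Let $m'$ be the first index with $P_{m'}C\ge t$. It exists by (16), and $m'\ge m$.

Form the combination $(1-w)\cdot(14_m)+w\cdot(14_{m'})$, and let $c_i$ be the coefficient of $\mu_i-\mu_{i+1}$. We check that $c_i\ge12r_i-3\varepsilon$ in three ranges.

*Range $i\ge m'$.* This is (19).

*Range $i<m$.* Here
$$c_i\ge2(r_i-1)\big(5(1-w)+tw\big)=12(r_i-1).$$

*Range $m\le i<m'$.* Put $P=P_i$ and $\delta=PC$, so $5\le\delta<t$. Use the notation of (13). Since $P-\nu_nC$ is nef and $P_{m'}-P$ is effective,
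$$PP_{m'}\ge P^2+\nu_n(t-\delta).$$
Hence $c_i\ge(3-w)P^2+2w(t-\delta)\nu_n$. By (13), we get $c_i\ge12\deg\mathcal V$ once we know that
$$(3-w)(d_j+d_{j+1})\ge12\rho_j\quad(j<n),\qquad 2(3-w)\delta+2w(t-\delta)\ge12\rho.\tag{20}$$

- Let $t=7$. A curve of gonality at least 5 with a net of degree at most 6 is a smooth plane sextic. So $\rho=2$. The left sides of (20) are at least $25/2$ and $27$ respectively, which suffices.
- Let $t=12$. By Max Noether's theorem on plane curves [Ha], a special divisor on a smooth plane sextic with $2,3,4,5,6$ sections has degree at least $5,6,10,11,12$ respectively. So $\rho\le5$. For $\rho_j=1,2,3,4$ and $j<n$, we have $d_j+d_{j+1}\ge5,11,16,21$. As $3-w=20/7$, the first inequality holds. The second reads $38\delta+24\ge84\rho$, which holds for $(\rho,\delta)=(2,5),(3,6),(4,10),(5,11)$.

In both cases $c_i\ge12\deg\mathcal V\ge12(r_i-5)\ge12r_i-3\varepsilon$. This proves (18).

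Combining (15), (17) and (18),
$$\Big(1+\frac{3\varepsilon}{4p-\varepsilon}\Big)K_{T/B}^3\ \ge\ 12\Delta_f .$$
This is the inequality of Theorem A. Its coefficient is positive and $\chi_f\le\Delta_f$, so it also holds for $\chi_f$.

**Optimality.** Let $S\subset\mathbb P^3$ be a smooth surface of degree 7, with hyperplane class $H$. The system $|K_S|=|3H|$ separates any four points. By adjunction and Riemann–Roch, $S$ is not covered by curves of gonality at most 4.

Let $\mathfrak b$ be a very ample divisor of degree $\beta$ on $B$. Let $T$ be the double cover of $S\times B$ branched along a general member of $|2(nH+\mathfrak b)|$. The fibre $F$ dominates $S$, so it has no low-gonality pencil.

The divisor $K_{T/B}$ is the pull-back of $(n+3)H+\mathfrak b$, and $q(F)=0$. Hence
$$K_{T/B}^3=42(n+3)^2\beta,\qquad \chi_f=\Delta_f=\beta\,h^0\big((n+3)H\big)=\beta\Big(21+\tfrac72n(n+3)\Big).$$
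The slope is $12(n+3)^2/(n^2+3n+6)$. As $n\to\infty$ it tends to 12, and $p_g(F)\to\infty$. ∎
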